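# A Search Model of Multidimensional Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sorting theorem of Shimer and Smith (2000) to workers and jobs with any number of traits. With two or more traits, matching sets are convex in marginal products in every steady state if and only if output has nonnegative cross-curvature and is concave in marginal products. Under a boundary condition, partners are then ordered by comparative advantage. Convexity in the traits themselves is guaranteed by only two families of technologies, which we determine explicitly. Outside steady state, our conditions are necessary even for matching sets to be connected.

## 1 Introduction

*Assortative matching* is the tendency of agents to pair with partners whose characteristics complement their own. Without frictions, it follows from supermodular output (Becker, 1973). When search takes time, each agent accepts a whole *matching set* of partners, and sorting becomes a question about the shape and position of these sets. Shimer and Smith (2000) gave the standard answer for agents with a single trait. If output $f$ is supermodular and $f_x$, $f_y$ and $f_{xy}$ are log-supermodular, matching sets are intervals. Under a boundary condition, both endpoints rise with the agent's type.

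Workers and jobs differ in many ways, but as far as we know this theorem has had no counterpart for several traits. Its hypotheses and its proof rely on the ordering of the real line. We provide the counterpart and show that, with at least two traits, its conditions are also necessary.

We describe a job, from the point of view of a given worker, by the *marginal products* of her skills in that job. Her matching set is convex in marginal products if, whenever it contains two jobs, it contains every job whose marginal products are a weighted average of theirs. With one trait this says that the set is an interval, and with bilinear output it is ordinary convexity. The property does not depend on how traits are measured.

Our main result is that this property holds in all steady states exactly when two conditions hold. The output difference between any other worker and the given one must be convex in her marginal products, and her own output must be concave in them. The same is required for jobs. The first condition is the *nonnegative cross-curvature* of optimal transport theory. With one trait, the two conditions reduce to the log-supermodularity assumptions of Shimer and Smith.

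Necessity comes from the composition of the pool of unmatched agents. A worker is shut out of a job when that job does better by waiting for her competitors. By varying who is in the pool, we can tilt the boundary of her matching set until it exposes any failure of the conditions. This construction requires a second trait.

One may also ask for convexity in the traits as they are measured. This is much more demanding. Up to additively separable terms, output must be a bi-affine function divided by a product of affine functions, or a negative multiple of the logarithm of a bi-affine function. Sorting of *average* partners is more demanding still, and no technology with nonsingular complementarities guarantees it.

We assume transferable utility and the same number of traits on both sides. The sufficiency results also cover a single population that matches with itself. The necessity results vary the two populations separately.

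There is a large literature on multidimensional matching without frictions, including Dupuy and Galichon (2014), Chiappori, McCann and Pass (2016) and Lindenlaub (2017). Chade, Eeckhout and Smith (2017) survey sorting with frictions. The closest search paper is Lindenlaub and Postel-Vinay (2023), who study stochastic dominance of job attributes. Their firms have no capacity constraint, so they give up no option value when they hire. In our model both sides do. With one trait, Bonneton and Sandmann (2021) show that single-peaked preferences over partners survive outside steady state, and Bonneton and Sandmann (2025) characterize non-stationary sorting without transfers.

The curvature conditions originate with Ma, Trudinger and Wang (2005), Loeper (2009) and Kim and McCann (2012). Figalli, Kim and McCann (2011) show that nonnegative cross-curvature is necessary and sufficient for the indirect utilities of a screening problem to form a convex set. Our sufficiency proof combines their averaging argument with Shimer and Smith's formula for the value of search. Their necessity result does not apply here, because steady state values are not arbitrary averages of indirect utilities. Finally, our classification uses an integrability argument of the kind behind Beltrami's theorem on straight geodesics. Wong (2018) studies the related projective geometry of logarithmic costs.

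## 2 The Baseline Model

Time is continuous. Agents are risk neutral and discount at rate $r>0$. A worker has type $x\in X$ and a job has type $y\in Y$, where $X,Y\subset\mathbb R^d$ are closures of bounded connected open sets. A *population* is a pair of densities $(\ell_X,\ell_Y)$ that are bounded and bounded away from zero.

A match produces flow output $f(x,y)\ge0$ and dissolves at rate $\phi>0$. Unmatched agents earn nothing. If the densities of unmatched workers and jobs are $m$ and $n$, a worker meets jobs of type $y$ at rate $\rho n(y)$, and a job meets workers of type $x$ at rate $\rho m(x)$. Surplus is divided by Nash bargaining, with weight $\beta\in(0,1)$ on the worker. The parameters $r,\phi,\rho,\beta$ are arbitrary and fixed. "Every steady state" means every steady state of every population.

Output is smooth on a neighborhood of $X\times Y$. Write
$$q_x(y)=D_xf(x,y),\qquad p_y(x)=D_yf(x,y),\qquad \Delta_{x,x'}(y)=f(x',y)-f(x,y).$$
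The vector $q_x(y)$ lists the marginal products of the skills of $x$ in job $y$. The function $\Delta_{x,x'}$ ranks jobs by the *comparative advantage* of $x'$ over $x$.

**Assumption 1.** The matrix $D^2_{xy}f$ is invertible on $X\times Y$.

**Assumption 2.** Each map $q_x:Y\to\mathbb R^d$ and $p_y:X\to\mathbb R^d$ is one-to-one and has a convex image.

These are the usual twist and convexity assumptions of optimal transport. For $d=1$, both follow from $f_{xy}>0$. We maintain them throughout, except that Propositions 3 and 6 do not need Assumption 2.

## 3 Equilibria in the Baseline Model

### 3.1 Values

Let $w(x)$ and $v(y)$ be the flow values of being unmatched. The flow surplus is $s(x,y)=f(x,y)-w(x)-v(y)$, and the matching sets are
$$M(x)=\{y:s(x,y)\ge0\},\qquad M(y)=\{x:s(x,y)\ge0\}.$$
Define the *pools* as the measures
$$d\mu=\frac{(1-\beta)\rho}{r+\phi}\,m(x)\,dx,\qquad d\nu=\frac{\beta\rho}{r+\phi}\,n(y)\,dy.$$
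With $a^+=\max\{a,0\}$, the Bellman equations are
$$w(x)=\int s(x,y)^+\,d\nu(y),\qquad v(y)=\int s(x,y)^+\,d\mu(x).\tag{1}$$

**Lemma 1.** *For any finite measures $\mu$ and $\nu$, system (1) has a unique solution. It is continuous and nonnegative, and*
$$v(y)=\max_{A\subset X}\frac{\int_A[f(x,y)-w(x)]\,d\mu(x)}{1+\mu(A)},\tag{2}$$
*with the analogous formula for $w$. If the pools converge weakly, the solutions converge uniformly.*

All proofs are in the appendix.

### 3.2 Steady State Conditions

Flows into and out of each pool balance when
$$\phi[\ell_X(x)-m(x)]=\rho m(x)\int_{M(x)}n,\qquad \phi[\ell_Y(y)-n(y)]=\rho n(y)\int_{M(y)}m.\tag{3}$$

**Definition 1.** A steady state is a tuple $(w,v,m,n)$ that satisfies (1) and (3).

Since (3) can be solved for the population, the composition of the pools is essentially unrestricted.

**Lemma 2.** *Let $\mu$ and $\nu$ be finite measures, and let $s$ be the associated surplus. There is a sequence of steady states whose pools have positive continuous densities and converge weakly to $(\mu,\nu)$, and whose surpluses converge uniformly to $s$.*

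### 3.3 Markets with an Abundant Job

Suppose that one job $y^0$ is so abundant that every worker can obtain almost all of her output in it. Matching sets can then be computed explicitly.

**Lemma 3.** *Fix an interior $x\in X$, types $x'\in X$ and $y^0\in Y$, a number $\theta\ge0$, and vectors $z_1,\dots,z_J\in\mathbb R^d$. Let*
$$\Phi(y)=f(x,y)-f(x,y^0)-\theta\big[\Delta_{x,x'}(y)-\Delta_{x,x'}(y^0)\big]^+-\sum_{j}\big[z_j\cdot(q_x(y)-q_x(y^0))\big]^+.$$
*If $\Phi>0$ on a compact set $S_+$ and $\Phi<0$ on a compact set $S_-$, then some steady state has $s(x,\cdot)>0$ on $S_+$ and $s(x,\cdot)<0$ on $S_-$. If $f(x,y^0)>0$, it can be chosen so that also $s(x,y^0)>0$.*

The first difference in $\Phi$ is the most that worker $x$ can leave to job $y$. The remaining terms are what the job would gain by waiting, either for workers of type $x'$ or for workers who differ slightly from $x$ in direction $z_j$.

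## 4 Equilibrium Characterization

### 4.1 Convexity in Marginal Products

By Assumption 2, any function of $y$ can be viewed as a function of $q_x(y)$ on the convex set $q_x(Y)$.

**Definition 2.** Matching is *convex in marginal products* if $q_x(M(x))$ and $p_y(M(y))$ are convex for all $x$ and $y$.

**Condition C.** For all $x,x'\in X$:

- (C1) $\Delta_{x,x'}$ is a convex function of $q_x$;
- (C2) $f(x,\cdot)$ is a concave function of $q_x$.

The same holds with the roles of workers and jobs exchanged.

Under Assumptions 1 and 2, (C1) is equivalent to nonnegative cross-curvature, a pointwise inequality in the derivatives of $f$ up to order four (Kim and McCann, 2012; Figalli, Kim and McCann, 2011). Our proofs do not use this equivalence.

To compare with the scalar theory, let $d=1$ and $f_{xy}>0$. The slopes of the two functions with respect to $q_x$ are
$$\int_x^{x'}\frac{f_{xy}(a,y)}{f_{xy}(x,y)}\,da\qquad\text{and}\qquad\frac{f_y(x,y)}{f_{xy}(x,y)}.$$
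The first is nondecreasing in $y$ for all $x,x'$ exactly when $f_{xy}$ is log-supermodular. Where $f_y>0$, the second is nonincreasing in $y$ exactly when $f_y$ is log-supermodular.

**Proposition 1.** *If Condition C holds, matching is convex in marginal products in every steady state. If $d\ge2$, the converse is also true.*

Sufficiency follows from (2). A job's value is the best available lottery over workers, with some weight on remaining vacant. Condition (C1) compares worker $x$ with each worker in the lottery, and (C2) compares her with the vacancy.

For necessity, suppose that the condition fails along some line of jobs. We place the abundant job off that line, which is possible only if $d\ge2$. Competition from workers close to $x$ can then subtract an affine function of our choice along the line. We choose it so that two jobs are accepted and one between them is not.

### 4.2 Sorting by Comparative Advantage

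**Definition 3.** Matching is *assortative* if it is convex in marginal products and, for all $x,x'$, the sets $I=\Delta_{x,x'}(M(x))$ and $I'=\Delta_{x,x'}(M(x'))$ are nonempty intervals with
$$\min I\le\min I',\qquad\max I\le\max I'.$$
The same must hold for jobs.

If $d=1$, $f_{xy}>0$ and $x<x'$, then $\Delta_{x,x'}$ is increasing. The definition then says that matching sets are intervals with nondecreasing endpoints. If $f=x\cdot y$, it implies that raising a worker's $i$th skill weakly raises both the lowest and the highest $y_i$ among her partners.

The boundary condition of Shimer and Smith is $f_y(0,y)\le0\le f_y(1,y)$. Its counterpart is the following.

**Condition B.** $0\in p_y(X)$ for every $y$, and $0\in q_x(Y)$ for every $x$.

This holds, for example, if each side has a type that produces nothing with any partner.

**Proposition 2.** *Suppose that Condition B holds. Then Condition C implies that matching is assortative in every steady state. If $d\ge2$, the converse is also true.*

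### 4.3 Convexity in Traits

We next ask when the sets $M(x)$ and $M(y)$ are themselves convex. A function is *bi-affine* if it is affine in $x$ for each $y$ and affine in $y$ for each $x$.

**Proposition 3.** *Let $d\ge2$, let $X$ and $Y$ be convex, and let Assumption 1 hold. All matching sets are convex in every steady state if and only if there is a positive bi-affine function $E$ such that $Ef$ is concave in $x$ and in $y$ separately, and one of the following holds for some functions $A$ and $B$:*

1. *$f=P/E+A(x)+B(y)$, where $P$ is bi-affine and $E=a(x)b(y)$ with $a,b$ affine;*
2. *$f=-\kappa\log E+A(x)+B(y)$, where $\kappa>0$.*

Competition from nearly identical workers cuts a matching set along a level surface of $z\cdot q_x$, and it can do so from either side. Convexity therefore requires all of these surfaces to be flat. This gives an overdetermined system of differential equations, which we solve. The proof also yields a simple necessary condition: $|\det D^2_{xy}f|^{-1/(d+1)}$ must be bi-affine.

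### 4.4 Connected Matching Sets

The weakest analogue of an interval is a connected set, where the empty set counts as connected. Condition C guarantees connectedness by Proposition 1. There is also a partial converse.

**Proposition 4.** *If matching sets are connected in every steady state, then every $\Delta_{x,x'}$ is a quasiconvex function of $q_x$, and likewise for jobs.*

This quasiconvexity is Loeper's (2009) form of the weak Ma–Trudinger–Wang condition. We do not determine the exact condition for connectedness in steady state. Section 6 does so when pools may change over time.

## 5 Examples

### 5.1 Example 1: Quadratic and Logarithmic Output

Let $f=x^{\top}\Gamma y+A(x)+B(y)\ge0$ on convex type spaces, with $\Gamma$ invertible and $d\ge2$. Then (C1) always holds. Matching sets are convex in every steady state if and only if $A$ and $B$ are concave. In particular, the mismatch technology $f=c-|x-y|^2$ with $X=Y$ satisfies Conditions B and C, so it always sorts.

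The same conclusion holds for $f=-\log(1-x\cdot y)$ on $X=Y=[0,\eta]^d$ with $d\eta^2<1$. Here $E=1-x\cdot y$, and $Ef=-E\log E$ is concave in each argument.

### 5.2 Example 2: Separate Tasks

Let $f=\sum_ig_i(x_i,y_i)$ on a product of intervals, where each $g_i$ has a positive cross-partial derivative. The $i$th coordinate of $q_x$ depends only on $y_i$, so Condition C holds exactly when it holds for each task.

For instance, $f=\sqrt{x_1y_1}+\sqrt{x_2y_2}$ on $X=Y=[1,2]^2$ satisfies Condition C. It fails the determinant test of Section 4.3, so some steady state has a matching set that is not convex in traits.

### 5.3 Example 3: Complementary Tasks

Let $f=(1+x_1y_1)(1+x_2y_2)$ on $X=Y=[0,1]^2$. With either task held fixed, the other satisfies all the scalar conditions. Assumption 1 holds because $\det D^2_{xy}f=1+x\cdot y$. Assumption 2 holds because $q_x$ is the bilinear parametrization of the convex quadrilateral with vertices $(0,0)$, $(1,0)$, $(1+x_2,1+x_1)$ and $(0,1)$.

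Take $\nu=0$ and let $\mu$ put mass $0.9$ on $x'=(1,1)$. Then $w=0$ and $v(y)=\frac9{19}(1+y_1)(1+y_2)$. Worker $x=(0,0)$ has $q_x(y)=y$. Her surplus is $1/19$ in jobs $(1,0)$ and $(0,1)$, but $-5/76$ at their midpoint. By Lemma 2, the same signs occur in a steady state. Moreover, $\Delta_{x,x'}$ is not quasiconvex on this segment, so by Proposition 4 some steady state has a disconnected matching set.

## 6 The Model with Changing Pools

We now allow the market to be non-stationary, as in Sandmann and Bonneton (2025). Matches are permanent, and we normalize $r=1$. An *environment* specifies initial densities, a meeting rate $\rho_t$, and inflows $e^X_t,e^Y_t\ge0$ of new agents. The pools are $d\mu_t=(1-\beta)\rho_tm_t\,dx$ and $d\nu_t=\beta\rho_tn_t\,dy$.

**Definition 4.** An equilibrium consists of pools of bounded mass and bounded continuous values, absolutely continuous in $t$, such that
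$$w_t(x)=\dot w_t(x)+\int s_t(x,y)^+d\nu_t(y),\qquad \dot m_t(x)=e_t^X(x)-\rho_tm_t(x)\int_{M_t(x)}n_t,\tag{4}$$
and the analogous equations hold for jobs.

The values and pools of any steady state form a stationary equilibrium when inflows replace the agents who match.

**Proposition 5.** *Let $d\ge2$. The following are equivalent.*

1. *Condition C holds.*
2. *In every equilibrium of every environment, matching is convex in marginal products at all dates.*
3. *In every equilibrium of every environment, all matching sets are connected at all dates.*

If Condition C fails, some steady state has a matching set with a dent. We let this steady state be preceded by brief periods of intense competition. Anticipating them, the worker matches only with jobs close to a line segment that crosses the dent, and her matching set splits.

## 7 Discussion: Sorting on Average

Empirical work often compares the average partners of different workers. In steady state, the jobs held by workers of type $x$ are distributed as $\nu$ conditional on $M(x)$. With one trait, ordered intervals make these distributions ordered by first-order stochastic dominance. With several traits, the composition of the pool can always reverse the comparison.

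**Proposition 6.** *Let $d\ge2$ and let Assumption 1 hold. There are a steady state and workers $x_-,x_+$ such that the mean of $\Delta_{x_-,x_+}$ is strictly lower among the jobs held by $x_+$ than among those held by $x_-$.*

In such a market, swapping the jobs of two randomly drawn employees, one of each type, raises expected output. This can happen even when Conditions B and C hold. The technology can therefore guarantee an ordering of the ranges of comparative advantage, but an ordering of its means requires assumptions about the population. Lindenlaub and Postel-Vinay (2023) also find a role for distributional restrictions, in a different model and with a different definition of sorting.

## 8 Conclusion

The sorting conditions of Shimer and Smith are the scalar case of two curvature conditions. With several traits, these conditions are necessary and sufficient for convexity in marginal products in steady state, and for connectedness outside steady state. Together with a boundary condition, they order partners by comparative advantage. Convexity in measured traits can be guaranteed only within two explicit families of technologies.

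## Appendix A: Omitted Proofs

We write $\delta_a$ for the unit mass at $a$. The model treats workers and jobs symmetrically, so we give each argument for one side.

### A.1 Proof of Lemma 1

For a bounded function $h$, the map $t\mapsto t-\int(h-t)^+d\mu$ has slope at least one. It therefore has a unique zero $t^*$, and $t^*\ge0$. For each measurable $A$ we have $t^*\ge\int_A(h-t^*)\,d\mu$, with equality for $A=\{h>t^*\}$. This gives (2).

Write (2) as $v=T_\mu w$, and its counterpart as $w=T_\nu v$. Any solution of (1) lies between $0$ and $\max f$. The operator $T_\mu$ maps bounded functions to continuous ones. It is a contraction in the supremum norm with modulus $\mu(X)/(1+\mu(X))$, and similarly for $T_\nu$. Existence and uniqueness follow.

Let $(\mu_k,\nu_k)\to(\mu,\nu)$ weakly, and let $(w,v)$ be the solution for $(\mu,\nu)$. The slope bound gives
$$|T_{\mu_k}w(y)-v(y)|\le\Big|\int s(x,y)^+\,d(\mu_k-\mu)(x)\Big|.$$
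The right side tends to zero uniformly in $y$, because $s$ is uniformly continuous. The same holds for $T_{\nu_k}$. The contraction moduli are bounded away from one, so the fixed points converge uniformly. ∎

### A.2 Proof of Lemma 2

Approximate $\mu$ and $\nu$ weakly by measures with positive continuous densities. Each approximation determines $m$ and $n$ and, by Lemma 1, values and matching sets. Define $\ell_X$ and $\ell_Y$ by (3). They are bounded and bounded away from zero, so we have a steady state. The surpluses converge by Lemma 1. ∎

### A.3 Proof of Lemma 3

For small $\varepsilon>0$, let
$$\mu=\theta\delta_{x'}+\varepsilon^{-1}\sum_j\delta_{x+\varepsilon z_j},\qquad\nu_k=k\delta_{y^0},$$
and let $(w_k,v_k)$ solve (1). Then $s_k(\cdot,y^0)^+=w_k/k\to0$ uniformly, so $v_k(y^0)\to0$. Hence
$$w_k=\tfrac{k}{1+k}\,[f(\cdot,y^0)-v_k(y^0)]^+\to w:=f(\cdot,y^0),\qquad v_k\to v:=T_\mu w,$$
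both uniformly.

The function $t\mapsto t-\int[f(a,y)-w(a)-t]^+d\mu(a)$ is strictly increasing and vanishes at $v(y)$. Evaluating it at $t=f(x,y)-w(x)$ shows that the limiting surplus $s(x,y)$ has the sign of
$$f(x,y)-f(x,y^0)-\int[\Delta_{x,a}(y)-\Delta_{x,a}(y^0)]^+d\mu(a).$$
This expression converges uniformly to $\Phi(y)$ as $\varepsilon\to0$.

Choose $\varepsilon$ small and then $k$ large, so that $s_k(x,\cdot)$ has the required strict signs on $S_+$ and $S_-$. If $f(x,y^0)>0$, then $w_k(x)>0$ for large $k$, and hence $s_k(x,y^0)>0$. Lemma 2 transfers these signs to a steady state. ∎

### A.4 Proof of Proposition 1

**Sufficiency.** By (2), $v$ is the pointwise maximum of functions of the form
$$L(y)=\int f(x',y)\,d\pi(x')-c,\qquad \pi\ge0,\quad\pi(X)\le1.\tag{5}$$
For each of them,
$$f(x,\cdot)-L=(1-\pi(X))f(x,\cdot)-\int\Delta_{x,x'}\,d\pi(x')+c\tag{6}$$
is concave in $q_x$ by Condition C. So $s(x,\cdot)$ is a minimum of concave functions of $q_x$, and $q_x(M(x))$ is convex.

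**Necessity.** Let $d\ge2$. Write $F$ and $K$ for $f(x,\cdot)$ and $\Delta_{x,x'}$ as functions of $q=q_x(y)$. Subscripts $\xi$ denote directional derivatives in $q$.

If Condition C fails, then $F_{\xi\xi}>0$ or $K_{\xi\xi}<0$ at some interior point $q_2=q_x(y_2)$. Both inequalities survive small changes in $x$, $x'$ and $\xi$, with $y_2$ fixed. We may therefore take $x$ and $x'$ interior. By Assumption 1 and $d\ge2$, we may also take $p_{y_2}(x)$ and $p_{y_2}(x')$ linearly independent. Then $DF(q_2)$ and $DK(q_2)$ are independent. Finally, we may assume $K_\xi(q_2)\ne0$. Let $\Lambda$ be the line through $q_2$ with direction $\xi$.

Choose $\theta\ge0$ such that $H=F-\theta K$ has $H_{\xi\xi}(q_2)>0$. In the first case $\theta=0$ works, and in the second any large $\theta$ works.

The map $(F,K)$ is a submersion near $q_2$. Hence there is $q^*$ arbitrarily close to $q_2$ with $K(q^*)=K(q_2)$ and $F(q^*)<F(q_2)$. This point is not on $\Lambda$, because $K$ is strictly monotone on $\Lambda$ near $q_2$. Moving $q^*$ slightly in a direction that lowers $K$, we obtain a point $q^0=q_x(y^0)$ with
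$$q^0\notin\Lambda,\qquad K(q^0)<K(q_2),\qquad H(q^0)<H(q_2).\tag{7}$$

Let $q_1=q_2-\varepsilon\xi$ and $q_3=q_2+\varepsilon\xi$, and let $y_1,y_3$ be the corresponding jobs. For small $\varepsilon$, the two inequalities in (7) also hold with $q_1$ or $q_3$ in place of $q_2$, and $2H(q_2)<H(q_1)+H(q_3)$. So there is an affine function $h$ on $\Lambda$ with $h<H$ at $q_1,q_3$ and $h>H$ at $q_2$. Since $q^0\notin\Lambda$, it extends to an affine function of the form
$$h(q)=H(q^0)+z\cdot(q-q^0).$$

Apply Lemma 3 with $x'$, $y^0$, $\theta$ and the single vector $z$. At $q_1,q_2,q_3$ we have $\Phi=H-\max\{H(q^0),h\}$. Thus some steady state has
$$s(x,y_1)>0,\qquad s(x,y_2)<0,\qquad s(x,y_3)>0,\tag{8}$$
where $x$ is interior and $q_2$ lies between $q_1$ and $q_3$. ∎

### A.5 Proof of Proposition 2

The converse follows from Proposition 1. Suppose that Conditions B and C hold.

**Step 1: every agent has a partner.** If $w(x)>0$, this follows from (1). If $w(x)=0$, choose $y$ with $q_x(y)=0$. The function $f(\cdot,y)$ is concave in $p_y$ and has zero gradient at $x$, so $x$ maximizes it. By (2), $v(y)\le f(x,y)$, and so $y\in M(x)$.

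**Step 2: every agent is someone's best partner.** Fix $y$. Take $L\le v$ of the form (5) with $L(y)=v(y)$. The set $p_y(X)$ is compact and convex and contains zero. Hence
$$DL(y)=\int p_y(x')\,d\pi(x')=p_y(x)$$
for some $x$. For this $x$, the function (6) is concave in $q_x$ and has zero gradient at $y$. So $y$ maximizes $f(x,\cdot)-L$, and therefore also $s(x,\cdot)$. By symmetry, every worker maximizes $s(\cdot,y)$ for some $y$.

**Step 3: the intervals are ordered.** Fix $x,x'$ and put $c=w(x')-w(x)$. The sets $I$ and $I'$ are nonempty compact intervals by Step 1 and Proposition 1. Also,
$$s(x',y)-s(x,y)=\Delta_{x,x'}(y)-c.\tag{9}$$
Choose $y'$ such that $x'$ maximizes $s(\cdot,y')$. Step 1 gives $y'\in M(x')$, and (9) gives $\Delta_{x,x'}(y')\ge c$. Hence $\max I'\ge c$. By (9), every element of $I$ that is at least $c$ belongs to $I'$. Therefore $\max I\le\max I'$. Exchanging $x$ and $x'$ gives $\min I\le\min I'$. ∎

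### A.6 Proof of Proposition 3

In this proof, $q=q_x(y)$, and subscripts $\xi,i,j,k$ denote derivatives in $y$. In Steps 1–3 we assume that matching sets are convex in every steady state.

**Step 1: $q_{\xi\xi}$ is always a multiple of $q_\xi$.** Suppose not. Perturbing if necessary, we may assume that this fails at interior $x$ and $y$, and that $F=f(x,\cdot)$ has $F_\xi(y)\ne0$. Choose $z$ such that $K=z\cdot q_x$ satisfies $K_\xi(y)=0$ and $K_{\xi\xi}(y)<0$. Assumption 1 gives $DK(y)\neq0$, so $DF(y)$ and $DK(y)$ are independent.

There is therefore a nearby $y^*$ with $K(y^*)=K(y)$ and $F(y^*)<F(y)$. For small $\varepsilon$, the points $y_\pm=y\pm\varepsilon\xi$ satisfy $F(y_\pm)>F(y^*)$ and $K(y_\pm)<K(y)$. Move $y^*$ slightly to a point $y^0$ with
$$K(y_\pm)<K(y^0)<K(y),\qquad F(y^0)<F(y_\pm).$$
Apply Lemma 3 with $\theta=0$ and a large multiple of $z$. Then $\Phi(y_\pm)>0>\Phi(y)$, which contradicts convexity.

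**Step 2: $E=|\det D^2_{xy}f|^{-1/(d+1)}$ and $Eq$ are affine in $y$.** By Step 1, the quadratic map $G(\xi)=(D_yq)^{-1}q_{\xi\xi}$ is parallel to $\xi$. Its components thus satisfy $\xi^iG^j=\xi^jG^i$. It follows that $\xi^i$ divides $G^i$, and that $G(\xi)=2(\alpha\cdot\xi)\xi$ for a vector $\alpha=\alpha(x,y)$. By polarization,
$$q_{ij}=\alpha^iq_j+\alpha^jq_i.$$
Jacobi's formula now gives $\partial_j\log|\det D_yq|=(d+1)\alpha^j$. With $N=-\log E$, we obtain
$$q_{ij}=N_iq_j+N_jq_i.\tag{10}$$

Equation (10) is equivalent to $(Eq)_{ij}=E_{ij}q$. Differentiating in the $k$th coordinate of $y$ and using the symmetry of third derivatives, we get $E_{ij}q_k=E_{ik}q_j$. For $k\ne j$, the vectors $q_k$ and $q_j$ are independent. Hence $E_{ij}=0$ and $(Eq)_{ij}=0$. By symmetry, $E$ and $E\,D_yf$ are affine in $x$.

**Step 3: integration.** By (10), $D_xf_{\xi\xi}=2N_\xi D_xf_\xi$. The left side is a gradient in $x$, so taking the curl shows that $D_xN_\xi$ is parallel to $D_xf_\xi$. Every nonzero $\xi$ is thus an eigenvector of $(D^2_{xy}f)^{-1}D^2_{xy}N$. Hence
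$$D^2_{xy}N=\lambda D^2_{xy}f$$
for a smooth scalar function $\lambda$.

Taking the curl of $D_xN_\xi=\lambda D_xf_\xi$ shows that $D_x\lambda$ is parallel to $D_xf_\xi$ for every $\xi$. Since $d\ge2$, this forces $D_x\lambda=0$. Similarly $D_y\lambda=0$. So $\lambda$ is constant and $N-\lambda f$ is additively separable.

If $\lambda\ne0$, then $f$ has the second form with $\kappa=1/\lambda$, whose sign is determined below. If $\lambda=0$, then $E=a(x)b(y)$ with $a$ and $b$ positive and affine. In that case fix $(\bar x,\bar y)$ and let
$$g(x,y)=f(x,y)-f(\bar x,y)-f(x,\bar y)+f(\bar x,\bar y).$$
Since $b\,D_xf$ is affine in $y$, integrating in $x$ shows that $bg$ is affine in $y$. Likewise $ag$ is affine in $x$. So $P=Eg$ is bi-affine and $f$ has the first form.

**Step 4: the remaining conditions.** Now let $f$ have either form, allowing any $\kappa\ne0$. Then $Eq_x$ is affine in $y$. Along a segment $y^t=(1-t)y^0+ty^1$, this gives
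$$q_x(y^t)=(1-\tau)q_x(y^0)+\tau q_x(y^1),\qquad\tau=\frac{tE(x,y^1)}{E(x,y^t)}.\tag{11}$$
So $q_x$ maps segments onto segments. It is one-to-one, since otherwise it would be constant on a segment, contrary to Assumption 1. Hence Assumption 2 holds, and convexity in marginal products coincides with ordinary convexity. By Proposition 1, matching sets are always convex exactly when Condition C holds.

By (11), a function $Z$ is convex in $q_x$ if and only if $E(x,\cdot)Z$ is convex in $y$. Thus (C2), for both sides, says that $Ef$ is separately concave.

For the first form, $E\Delta_{x,x'}$ is affine in $y$, so (C1) holds. For the second form, write $E'=E(x',\cdot)$. Then $E\Delta_{x,x'}$ equals $\kappa E\log(E/E')$ plus an affine function, and its second derivative in direction $\xi$ is
$$\kappa E\,\big[\partial_\xi\log(E/E')\big]^2.$$
By Assumption 1, the bracket is not identically zero. So (C1) holds exactly when $\kappa>0$. Together with Steps 1–3, this proves both directions. ∎

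### A.7 Proof of Proposition 4

Let $K=\Delta_{x,x'}$ and $q_i=q_x(y_i)$. Suppose that $q_2=(1-t)q_1+tq_3$ for some $t\in(0,1)$, and that $K(y_2)>\max\{K(y_1),K(y_3)\}$. With $t$ fixed, $y_2$ depends continuously on $(x,y_1,y_3)$. The inequality therefore survives small perturbations, and we may take $x$ interior.

Shorten the segment, adjusting $t$, so that $K(y_1)=K(y_3)$. The function $g=f(\cdot,y_3)-f(\cdot,y_1)$ then satisfies $g(x)=g(x')$. Label the endpoints so that $g(x)\ge0$. Since $Dg(x)=q_3-q_1\ne0$, a small change in $x$ gives $g(x)>\max\{0,g(x')\}$. We now have
$$f(x,y_3)>f(x,y_1),\qquad K(y_3)<K(y_1)<K(y_2).$$
By Assumption 1, $f$ is positive on a dense set, so a further perturbation gives $f(x,y_1)>0$.

Define the compact set
$$S=\{y\in Y:(q_x(y)-q_2)\cdot(q_3-q_1)=0\}.\tag{12}$$
Every connected subset of $Y$ that contains $y_1$ and $y_3$ meets $S$.

Apply Lemma 3 with $y^0=y_1$ and the vectors $\pm\theta e_j$, where the $e_j$ form a basis of the orthogonal complement of $q_3-q_1$. Then $\Phi(y_3)=f(x,y_3)-f(x,y_1)>0$. The coefficient of $-\theta$ in $\Phi$ is strictly positive on $S$: at $y_2$ because $K(y_2)>K(y_1)$, and elsewhere because $q_x(y)$ is off the line through $q_1$ and $q_3$. Hence $\Phi<0$ on $S$ for large $\theta$. In the resulting steady state, $M(x)$ contains $y_1$ and $y_3$ but misses $S$, so it is disconnected. ∎

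### A.8 Proof of Proposition 5

**(1) implies (2).** Fix $t_0$ and $\bar y$, and let $A_t=\{x':s_t(x',\bar y)>0\}$. For every $y$,
$$[1+\mu_t(A_t)]v_t(y)-\dot v_t(y)\ge\int_{A_t}[f(x',y)-w_t(x')]\,d\mu_t(x'),$$
with equality at $\bar y$. Multiply by $\omega_t=\exp\big(-\int_{t_0}^t[1+\mu_u(A_u)]\,du\big)$ and integrate. Since values are bounded,
$$v_{t_0}(y)\ge\int_{t_0}^\infty\omega_t\int_{A_t}[f(x',y)-w_t(x')]\,d\mu_t(x')\,dt,$$
again with equality at $\bar y$. As $\int_{t_0}^\infty\omega_t\mu_t(A_t)\,dt\le1$, the right side has the form (5). The sufficiency argument in A.4 now applies.

**(2) implies (3).** The inverses of $q_x$ and $p_y$ are continuous.

**(3) implies (1).** Suppose that Condition C fails. Take a steady state $(w,v)$ that satisfies (8) and has positive continuous pool densities. Moving one endpoint along the segment toward $q_2$, we may assume that $s(x,y_1)=s(x,y_3)>0$. Define
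$$\hat w=\max\{w,\ f(\cdot,y_1)-v(y_1),\ f(\cdot,y_3)-v(y_3)\},$$
$$\hat v=\max\Big\{v,\ \max_{x'}[f(x',\cdot)-\hat w(x')]\Big\},\qquad \hat s=f-\hat w-\hat v.$$
Then $\hat s\le\min\{0,s\}$ everywhere, and $\hat s(x,y_1)=\hat s(x,y_3)=0$.

Suppose that $\hat s(x,y)=0$, so that $x$ maximizes $f(\cdot,y)-\hat w$. Near $x$, the function $\hat w$ is the maximum of its last two terms, and these are equal at $x$. Since $x$ is interior, directional derivatives give
$$z\cdot q_x(y)\le\max\{z\cdot q_1,\ z\cdot q_3\}\quad\text{for all }z.$$
Hence $q_x(y)$ lies on the segment $[q_1,q_3]$. Since $\hat s(x,y_2)<0$, it follows that $\hat s(x,\cdot)<0$ on the set $S$ in (12).

For $\gamma<1$ close to one, the values $(\gamma\hat w,\gamma\hat v)$ give the surplus $\gamma\hat s+(1-\gamma)f$. For worker $x$, this is negative on $S$. It is positive at $y_1$ and $y_3$, where $f\ge s>0$. It therefore suffices to approximate $(\gamma\hat w,\gamma\hat v)$ uniformly by equilibrium values at date zero.

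Let the steady state prevail from a date $T$ on, and solve the value equations backward through three phases.

- In the last interval before $T$, of length $\varepsilon$, let $\mu_t=0$ and $\nu_t=(k/\varepsilon)(\delta_{y_1}+\delta_{y_3})$. As $\varepsilon\to0$, job values are unchanged, and worker values follow $dw/d\tau=\sum_{i=1,3}[f(\cdot,y_i)-v(y_i)-w]^+$ for time $k$. As $k\to\infty$, they increase to $\hat w$.
- In the preceding short interval, let $\nu_t=0$ and let $\mu_t$ be $k/\varepsilon$ times Lebesgue measure on $X$. In the same limits, worker values are unchanged and job values increase to $\hat v$.
- In an initial interval of length $-\log\gamma$, let both pools be zero. This multiplies all values by $\gamma$.

The monotone limits are uniform by Dini's theorem. The value equations are Lipschitz in the supremum norm, so each phase depends continuously on its terminal values. We can thus choose $k$ and $\varepsilon$ for the second phase listed, and then for the first, so that the date-zero values are as close as we like to $(\gamma\hat w,\gamma\hat v)$.

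Next, approximate this path of pools, weakly at almost every date and with bounded mass, by positive continuous densities. Choose them continuously differentiable in $t$ and equal to the steady state pools from $T$ on. By Gronwall's inequality, the date-zero values converge uniformly.

It remains to find an environment that generates such a path. Set $\rho_t=\exp(c\,(T-t)^+)$ and recover $m_t,n_t$ from the pools. For large $c$, both are nondecreasing in $t$. The inflows defined by (4) are then nonnegative. We have constructed an equilibrium in which $M_0(x)$ is disconnected. ∎

### A.9 Proof of Proposition 6

By Assumption 1, there are open balls $U\subset X$ and $V\subset Y$ such that $f>0$ and $D_xf\ne0$ on $U\times V$. On this set $f$ is not a product of a function of $x$ and a function of $y$, since $D^2_{xy}f$ would then have rank at most one. Hence $R=f(x,\cdot)/f(x',\cdot)$ is nonconstant on $V$ for some $x,x'\in U$.

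Exchanging $x$ and $x'$ if necessary, choose $y_2\in V$ with $R(y_2)<\min\{1,\sup_VR\}$. The set where $R>R(y_2)$ is open and nonempty, and $q_x$ is an open map. So this set contains a point $y_1$ with $q_x(y_1)$ and $q_x(y_2)$ linearly independent. Choose $z$ such that
$$0<z\cdot q_x(y_2)<z\cdot q_x(y_1).$$

Let $\nu=0$ and $\mu=\theta\delta_{x'}$, where $\theta/(1+\theta)=R(y_2)$. Then $w=0$ and $v=R(y_2)f(x',\cdot)$, so $s(x,y_1)>0=s(x,y_2)$. Put $x_\pm=x\pm\varepsilon z$ and $\Delta=\Delta_{x_-,x_+}$. For small $\varepsilon$,
$$s(x_\pm,y_1)>0,\qquad s(x_+,y_2)>0>s(x_-,y_2),\qquad\Delta(y_1)>\Delta(y_2).$$

By Lemma 1, these signs persist when $\nu=\eta(\delta_{y_1}+\delta_{y_2})$ with $\eta>0$ small. Along the steady states of Lemma 2, the mean of $\Delta$ among jobs held by $x_-$ tends to $\Delta(y_1)$. Among jobs held by $x_+$ it tends to $[\Delta(y_1)+\Delta(y_2)]/2$, which is strictly smaller. ∎
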